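\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{{\bf R}}\def\Z{{\bf Z}}\def\N{{\bf N}}\def\Q{{\bf Q}}\def\F{{\bf F}}
\def\T{{\cal T}}\def\M{{\cal M}}\def\Hst{{\cal H}_{st}}\def\SH{{\cal SH}_{st}}
\def\Sg{\Sigma}\def\ep{\varepsilon}
\def\hb{\hfill\rule{0.14cm}{0.18cm}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\title{Resonance identities and rigidity of closed characteristics\\ on symmetric compact star-shaped hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Suppose that a symmetric compact star-shaped hypersurface $\Sg$ in $\R^{2n}$ carries finitely many symmetric closed characteristics. We prove that each of them with a nonzero critical module has positive mean index. We also prove that the Morse series of those with a given ratio of mean index to period is a Laurent polynomial with nonnegative coefficients divided by $1-z^2$. This splits the resonance identities of Liu and Long into a family of integrality relations. The same is true for all closed characteristics on any star-shaped hypersurface. As an application, a non-degenerate symmetric $\Sg$ on which one of the Viterbo indices $-1,-2,-3$ does not occur has either infinitely many closed characteristics or exactly $n$, all symmetric. This dichotomy was known under dynamical convexity, which excludes all negative indices.}
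\end{abstract}

\section{Introduction and main results}

Let $n\ge2$, and let $\Hst(2n)$ be the class of compact $C^3$ hypersurfaces in $\R^{2n}$ which meet each ray from the origin once and transversally. Those with $\Sg=-\Sg$ form the class $\SH(2n)$. A {\it closed characteristic} $(\tau,y)$ on $\Sg$ is a solution of
\begin{equation}
\dot y=JN_\Sg(y),\qquad y(\tau)=y(0),\qquad \tau>0,
\end{equation}
where $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$ and the normal $N_\Sg$ satisfies $N_\Sg(y)\cdot y=1$. Write $\T(\Sg)$ for the set of prime closed characteristics up to time shift, $\tau_y$ for the minimal period of $y$, and $y^m$ for its $m$-th iterate. For $\Sg\in\SH(2n)$, the subset $\T_s(\Sg)$ consists of the {\it symmetric} ones, for which $y(t+\tau_y/2)=-y(t)$. An iterate is {\it non-degenerate} if its linearized return map has no eigenvalue $1$, and $\Sg$ is non-degenerate if all iterates are.

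We denote by $i(y^m)$ the Viterbo index, which is the Maslov-type index minus $n$, and by $\hat i(y)$ the mean index. A non-degenerate iterate has Conley--Zehnder index $i(y^m)+n+1$. The hypersurface is {\it dynamically convex} if $i(y^m)\ge0$ for all iterates. For symmetric $y$ and odd $m$, we denote by $\bar i(y^m)$ the Maslov-type $(-1)$-index over half the period, as in \cite{LiL}. Its mean is $\hat{\bar i}(y)=\hat i(y)/2$.

Rabinowitz \cite{Rab} proved that $\T(\Sg)\neq\emptyset$. It is conjectured that $^\#\T(\Sg)$ is always $n$ or $\infty$. For smooth $\Sg$ in $\R^4$ this is a theorem of Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu \cite{CHHL1,CHHL2}. In higher dimensions, \c{C}ineli, Ginzburg and G\"urel \cite{CGG1} proved $^\#\T(\Sg)\ge n$ for smooth dynamically convex $\Sg$, and the full conjecture if $\Sg$ is also symmetric and non-degenerate. In \cite{CGG3} they replaced the symmetry by the bound $^\#\T(\Sg)\le\max\{n,2n-3\}$ in the finite case. For lower bounds under weaker index conditions see \cite{DLLW,FaZ}.

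Resonance identities on star-shaped hypersurfaces go back to Viterbo \cite{Vit} and to Liu, Long and Wang \cite{LLW}. For $^\#\T_s(\Sg)<\infty$, Liu and Long (Theorem 1.1 of \cite{LiL}) proved
\begin{equation}\label{LL}
\sum_{\hat{\bar i}(y)>0}\frac{\hat{\bar\chi}(y)}{\hat{\bar i}(y)}=1,\qquad
\sum_{\hat{\bar i}(y)<0}\frac{\hat{\bar\chi}(y)}{\hat{\bar i}(y)}=0,
\end{equation}
where $y$ runs over $\T_s(\Sg)$ and $\hat{\bar\chi}$ is the average Euler characteristic. They deduced that both closed characteristics are elliptic if $\Sg\in\SH(4)$ and $^\#\T(\Sg)=2$, and they asked whether $\T(\Sg)=\T_s(\Sg)$ in general.

Our first goal is to find the structure behind (\ref{LL}). Let $\bar k_l(y^m)$ be the critical type numbers of Definition 3.1 below. Call $y\in\T_s(\Sg)$ {\it visible} if one of them is nonzero. This is the case, for example, if $y$ itself is non-degenerate. Put $\rho(y)=\hat i(y)/\tau_y$ and
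$$\bar\M_y(z)=\sum_{m\ {\rm odd}}\ \sum_l\bar k_l(y^m)\,z^{\bar i(y^m)+l}.$$
Let $\bar b^\pm(y)$ be the mean, over odd $m$, of the sum of those $\bar k_l(y^m)$ with $(-1)^{\bar i(y^m)+l}=\pm1$. Thus $\hat{\bar\chi}=\bar b^+-\bar b^-$.

\hd{Theorem 1.1.} {\it Let $\Sg\in\SH(2n)$ satisfy $^\#\T_s(\Sg)<\infty$.

(i) Every visible $y\in\T_s(\Sg)$ has positive mean index.

(ii) For each $\rho>0$ there is a Laurent polynomial $P_\rho$ with coefficients in $\N_0$ such that
\begin{equation}\label{main}
\sum_{\rho(y)=\rho}\bar\M_y(z)=\frac{P_\rho(z)}{1-z^2},\qquad\text{and moreover}\qquad\sum_\rho P_\rho(-1)=1 .
\end{equation}

(iii) For each $\rho>0$ and each sign,}
\begin{equation}\label{int}
\sum_{\rho(y)=\rho}\frac{\bar b^\pm(y)}{\hat{\bar i}(y)}=\frac{P_\rho(1)\pm P_\rho(-1)}2\in\N_0 .
\end{equation}

Define $k_l(y^m)$, visibility, $\M_y$ and $b^\pm(y)$ for $y\in\T(\Sg)$ in the same way, using all $m\in\N$ and the index $i$.

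\hd{Theorem 1.2.} {\it Let $\Sg\in\Hst(2n)$ satisfy $^\#\T(\Sg)<\infty$. Then Theorem 1.1 holds for $\T(\Sg)$, with $\M_y$ in (\ref{main}) and $2b^\pm(y)/\hat i(y)$ in (\ref{int}). In this case $\deg P_\rho\le0$.}

\hd{Remark 1.3.} Subtracting the two identities (\ref{int}) and summing over $\rho$ gives the first identity in (\ref{LL}). The second one has no nonzero term, by (i). Besides, (\ref{main}) says that the poles of the series $\bar\M_y$ on the unit circle, other than $\pm1$, cancel for each $\rho$ separately.

Duan, Liu, Long and Wang conjectured that mean index zero cannot occur when $^\#\T(\Sg)<\infty$, and proved this for non-degenerate $\Sg\subset\R^6$ (Conjecture 1.5 and Theorem 1.6 of \cite{DLLW}). Li, Liu and Xu \cite{LLX} proved the symmetric version in $\R^4$ under non-degeneracy. Negative mean index was excluded for smooth non-degenerate $\Sg$ in \cite{CGG2}. Part (i) proves both versions of the conjecture in every dimension for all visible orbits, hence for all non-degenerate hypersurfaces.

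\medskip
Our second goal is rigidity. Let $R(\vartheta)$ be the rotation of the plane by $\vartheta$. Suppose that the return map of $y$ is symplectically conjugate to $R(2\pi\theta_1)\diamond\cdots\diamond R(2\pi\theta_{n-1})$. We call $y$ {\it irrationally elliptic} if all $\theta_s$ are irrational, and {\it non-resonant} if $1,\theta_1,\dots,\theta_{n-1}$ are rationally independent. We call $y$ {\it positively non-resonant} if merely $\sum n_s\theta_s\notin\Z$ whenever the $n_s\in\N_0$ are not all zero.

\hd{Theorem 1.4.} {\it Let $\Sg\in\Hst(2n)$ satisfy $^\#\T(\Sg)<\infty$, and let one closed characteristic be positively non-resonant. The others may be degenerate. Then $^\#\T(\Sg)\ge n$. The iterates with nonzero critical module have distinct periods and the same ratio $\rho$. In order of period, their critical modules are one-dimensional, in degrees $0,2,4,\dots$. If $\Sg$ is symmetric, every visible closed characteristic is symmetric.}

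\hd{Theorem 1.5.} {\it Let $\Sg\in\Hst(2n)$ be non-degenerate with $^\#\T(\Sg)<\infty$. Suppose that one of the numbers $-1,-2,-3$ is not the Viterbo index of any iterate. Then Theorem 1.4 applies and $\Sg$ is dynamically convex. If $\Sg$ is symmetric, then $\T(\Sg)=\T_s(\Sg)$ and $^\#\T(\Sg)=n$.}

\medskip
The next result assumes finiteness only for the symmetric orbits.

\hd{Theorem 1.6.} {\it Let $\Sg\in\SH(2n)$ be non-degenerate with $^\#\T_s(\Sg)<\infty$, and let one symmetric closed characteristic be non-resonant. Then $\T(\Sg)=\T_s(\Sg)$, and this set consists of exactly $n$ orbits, all irrationally elliptic.}

\hd{Corollary 1.7.} {\it Let $\Sg\in\SH(4)$ be non-degenerate with $^\#\T_s(\Sg)<\infty$. Then either $\T(\Sg)=\T_s(\Sg)$ consists of two irrationally elliptic orbits, or $\T_s(\Sg)$ consists of one hyperbolic orbit of mean index $2$.}

\hd{Remark 1.8.} Theorem 1.5 extends Theorem B of \cite{CGG1}. For smooth $\Sg$ without symmetry, it shows that the bound of \cite{CGG3} needs only one omitted index; in particular $^\#\T(\Sg)=3$ if $n=3$. Corollary 1.7 contains the stability theorem of \cite{LLX} for non-degenerate $\Sg$.

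We do not prove the full $n$-or-$\infty$ conjecture. For non-degenerate symmetric $\Sg$, the case left open is that all three indices $-1,-2,-3$ occur and no orbit is positively non-resonant. Our method also says nothing about invisible orbits.

\medskip
The proofs start by combining the Smith inequality with a uniform vanishing theorem. This idea is due to Shelukhin \cite{She}, and for star-shaped hypersurfaces to \cite{CGG1}; see also \cite{All,CGG2}. The vanishing theorem for symplectic homology is in \cite{GiS}; we give a direct proof which covers symmetric loops. In place of the index gap used in \cite{CGG1}, we show that an elliptic orbit produces an invertible cohomology class. For this we use a finite-dimensional version of the quantum Steenrod operators of Seidel and Wilkins \cite{SeW}. For earlier relations involving the ratio $\rho$, see \cite{Gur,GiG}.

Sections 2--4 prove Theorems 1.1 and 1.2. Section 5 constructs a product, which is used in Section 6 for the remaining results.

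We write $\N_0=\N\cup\{0\}$, and $\lceil a\rceil$ and $\{a\}$ for the ceiling and the fractional part. Inequalities between Laurent polynomials are coefficientwise. Unless stated otherwise, $p$ is an odd prime and cohomology has coefficients in $\F_p$. Equivariant cohomology is Borel cohomology, and $H^*(BS^1)=\F_p[u]$.

\section{Critical point theory for closed characteristics}

We treat both problems together, using a sign $\ep$.
\begin{itemize}
\item If $\ep=1$, put $\T^\ep=\T(\Sg)$, $T_y=\tau_y$ and $\iota=i$. Every $m\in\N$ is {\it admissible}.
\item If $\ep=-1$, then $\Sg$ is symmetric. Put $\T^\ep=\T_s(\Sg)$, $T_y=\tau_y/2$ and $\iota=\bar i$. The odd $m$ are admissible, and we drop the bars.
\end{itemize}
In both cases the mean of $\iota$ is $\hat\iota(y)=\rho(y)T_y$.

Let $j$ be the gauge function of $\Sg$ and $H=j^2/2$. Then $\nabla H$ has a global Lipschitz constant $L$, and $H(x)\ge c_0|x|^2$ with $c_0>0$. On $\Sg$, the flow $\varphi^t$ of $J\nabla H$ is that of (1.1). A time $t\in\R$ is {\it critical} if $\varphi^t(x)=\ep x$ for some $x\ne0$, and {\it regular} otherwise. The positive critical times are the $mT_y$ with $m$ admissible.

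Let $f$ be a continuous function on a finite-dimensional space $V$, positively homogeneous of degree two. Put $h(f)=H^*(V,\{f<0\})$. If $f$ is invariant under a compact group $G$, write $h_G(f)$ for the equivariant version. We use two standard facts.

\smallskip
(H1) For a $C^1$-continuous family of such functions without nonzero critical points, the sets $\{f<0\}$ are equivariantly isotopic. Indeed, $0$ is a regular value on the unit sphere. For a monotone family, the resulting isomorphisms are the restriction maps.

(H2) Let $f(v,w_+,w_-)$ be strongly convex in $w_+\in W_+$ and strongly concave in $w_-\in W_-$, with saddle value $a(v)$. Then the pair defining $h(f)$ is equivariantly homotopy equivalent to $(V,\{a<0\})\times(W_-,W_-\setminus0)$. To see this, push $w_-$ away from its maximizer and then move $w_+$ to its minimizer.

\smallskip
Let $E$ be the space of $H^{1/2}$ maps $x:\R\to\R^{2n}$ with $x(s+1)=\ep x(s)$. For a bounded $1$-periodic function $b$, put
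$$Q(x)=\frac12\int_0^1-J\dot x\cdot x\,ds,\qquad A_b(x)=Q(x)-\int_0^1b(s)H(x)\,ds .$$
This functional has a nonzero critical point exactly when $\int_0^1b$ is a critical time. Let $E_N$ be spanned by the modes $e^{\pi ksJ}\R^{2n}$ with $(-1)^k=\ep$ and $|k|\le N$. Let $d_N$ be the dimension of its part with $k\le0$, an even number.

For $\pi N>2L\sup|b|$, the functional $A_b$ is strongly convex in the modes $k>N$ and strongly concave in the modes $k<-N$. The saddle point reduction \cite{AmZ} gives
$$a_b(v)=\min_{w_+}\max_{w_-}A_b(v+w_++w_-),\qquad v\in E_N .$$
This function is homogeneous of degree two and has Lipschitz gradient. Its critical points correspond to those of $A_b$, and it is $C^2$ near the nonzero ones.

For constant $b=t$, the function $a_t$ is invariant under the circle $S^1$ of time shifts, and $\partial_ta_t<0$ off the origin. So the sets $U_t=\{a_t<0\}$ increase with $t$. On the unit sphere they are the sublevel sets of the function defined implicitly by $a_t(v)=0$, whose critical circles are the admissible iterates. The circle of $y^m$ has level $mT_y$, stabilizer $\Z_m$ and Morse index $d_N+\iota(y^m)$ (cf. Chapter 6 of \cite{Lon}). Its nullity $\nu(y^m)$ normal to the circle is at most $2n-2$.

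For regular $t$, let $z^{d_N}\Pi_t(z)$ be the Poincar\'e polynomial of $h(a_t)$, and put $f^\ep(t)=\Pi_t(1)$. We omit $\ep$ when it is fixed. By (H2), $\Pi_t$ does not depend on $N$. By (H1) and comparison with $H=|x|^2/2$, we have $\Pi_t=1$ for small $t>0$. Reversing loops turns $a_{-t}$ into $-a_t$, so $f(-t)=f(t)$ by Alexander duality.

\hd{Lemma 2.1.} {\it There is $C>0$, independent of $p$, such that $h(a_{t'})\to h(a_t)$ vanishes for all regular $t\ge1$ and $t'\ge t+C$, when $N$ is large.}

\hd{Proof.} Choose a smooth $\psi_0$ supported in $(0,1)$ with $\gamma=Q(\psi_0)-\frac L2\|\psi_0\|^2>0$; a rapidly rotating bump will do. Put $\beta=\|\dot\psi_0\|+L\|\psi_0\|$ and $C=\beta^2/(2\gamma c_0)$. Let $I=[0,1/t]$, and define $\psi\in E$ by $\psi(s)=\psi_0(ts)$ on $I$ and $\psi=0$ on $[1/t,1]$. For $x\in E$, $\lambda\ge0$ and $x'=x+\lambda\psi$, Taylor's inequality gives
$$A_t(x)\ge A_t(x')-\lambda\beta\sqrt t\,\|x'\|_{L^2(I)}+\gamma\lambda^2
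\ge A_t(x')-Ct\int_IH(x')+\frac\gamma2\lambda^2 .$$
Put $b=t+(t'-t)t\,{\bf 1}_I$ on $[0,1]$, so that $\int_0^1 b=t'$. Then $A_b(x+\lambda\psi)\le A_t(x)-\gamma\lambda^2/2$. Taking saddle values, we get
$$a_b(v+\lambda\psi_N)\le a_t(v)-\gamma\lambda^2/2,$$
where $\psi_N$ is the projection of $\psi$ to $E_N$. Hence $(1-\lambda)v+\lambda\psi_N$ contracts $U_t$ to a point inside $\{a_b<0\}$. Now deform $b$ linearly to the constant $t'$. Along the way the integral stays $t'$ and the negative set contains $U_t$. By (H1), the inclusion $U_t\subset U_{t'}$ is null-homotopic.\hb

\medskip
We recall the Smith--Borel theorem (Chapter VII of \cite{Bre}). Let $G=\Z_p$ act on a pair $(X,Y)$ of finite equivariant homotopy type. Then
$$\dim H^*(X^G,Y^G)\le\dim H^*(X,Y).$$
If equality holds, then $H_G^*(X,Y)\to H^*(X,Y)$ is onto and $H^*_G(X,Y)\to H^*_G(X^G,Y^G)$ is injective.

\hd{Lemma 2.2.} {\it If $pt$ is regular, then $t$ is regular and $f(t)\le f(pt)$. In case of equality, $h_{S^1}(a_{pt})$ is a free $\F_p[u]$-module with Poincar\'e series $z^{d_N}\Pi_{pt}(z)/(1-z^2)$.}

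\hd{Proof.} The loops fixed by $\Z_p\subset S^1$ are the $x(p\,\cdot)$ with $x\in E$, and $A_{pt}(x(p\,\cdot))=pA_t(x)$. By uniqueness of the saddle point, the restriction of $a_{pt}$ to the fixed subspace of $E_{pN}$ is $pa_t$ on $E_N$. This gives the inequality.

Apply the Leray--Hirsch theorem to the circle bundle between the two Borel constructions. It shows that $h_{\Z_p}=h_{S^1}\oplus\alpha\, h_{S^1}$, where $\alpha$ generates $H^1(B\Z_p)$. So in case of equality $h_{S^1}(a_{pt})\to h(a_{pt})$ is onto, and freeness follows.\hb

\section{Periodicity of critical modules and indices}

Assume in Sections 3 and 4 that $r={}^\#\T^\ep<\infty$.

\hd{Definition 3.1.} {\it Let $c=mT_y$, let $S^1v$ be the critical circle of $y^m$, and let $U$ be the part of $U_c$ in the unit sphere. Put
$$k_l(y^m)=\dim H_{S^1}^{d_N+\iota(y^m)+l}(U\cup S^1v,\,U;\Q),\qquad L(y^m)=\sum_lk_l(y^m)z^{\iota(y^m)+l}.$$
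Let $L_c$ be the sum of the $L(y^m)$ with $mT_y=c$.}

\medskip
As above, these numbers do not depend on $N$. In \cite{LiL,LLW} the critical type numbers are defined in the same way from the dual action functional. We use only Definition 3.1. For a non-degenerate iterate both definitions give $k_0=1$ if $\iota(y^m)-\iota(y)$ is even, and zero in all other cases.

Fix an even $K$ divisible by the order of every root of unity which is an eigenvalue of some $d\varphi^{T_y}(y(0))$.

\hd{Proposition 3.2.} {\it (i) $k_l(y^m)=0$ unless $0\le l\le\nu(y^m)$. The numbers $k_l(y^m)$ and the parity of $\iota(y^m)$ depend only on $y$ and $\gcd(m,K)$.

(ii) For each $p$, the group $H^*(U\cup S^1v,U)$ has Euler characteristic zero and dimension bounded independently of $m$.

(iii) There is $p_0$ such that, for $p>p_0$ and $p\nmid m$, this group has Poincar\'e polynomial $z^{d_N}(1+z)L(y^m)$. Its $S^1$-equivariant version has Poincar\'e polynomial $z^{d_N}L(y^m)$ and is killed by $u$.}

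\hd{Proof.} This is the argument of Gromoll and Meyer \cite{GrM}. Locally the pair is $S^1\times_{\Z_m}(X,Y)$, where $(X,Y)$ is the corresponding pair in a slice. By the equivariant splitting lemma, $H^*(X,Y)$ is the local cohomology on the characteristic manifold, shifted by the Morse index and twisted by the orientation character of the negative space.

Let $q=\gcd(m,K)$. Then $\nu(y^m)=\nu(y^q)$, so the characteristic manifold is fixed by $\Z_{m/q}$ and is that of $y^q$. Since $K$ is even, a generator of $\Z_m$ has no real eigenvalue on the complement of the $\Z_{m/q}$-fixed subspace. So the negative part of that complement has even dimension and keeps its orientation. Thus, up to an even shift, only finitely many $\Z_m$-modules $H^*(X,Y;\Z)$ occur, and each is finitely generated.

If the characteristic of the field does not divide $m$, the equivariant cohomology is $H^*(X,Y)^{\Z_m}$, and $u$ acts through $H^2(B\Z_m)=0$. The non-equivariant cohomology is given by the Wang sequence. All claims follow.\hb

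\medskip
We recall the estimates (cf. Theorem 10.1.2 of \cite{Lon} and (4.13) of \cite{LiL})
\begin{equation}\label{est}
|\iota(y^m)-m\hat\iota(y)|\le2n,\qquad\text{and}\qquad i(y^m)+\nu(y^m)\le m\hat i(y)-2\quad\text{if }\ep=1 .
\end{equation}
The next lemma is a simple form of index recurrence \cite{LoZ,GiG}.

\hd{Lemma 3.3.} {\it There is a vector $\omega$ with the following property. Let $t,\delta>0$. If $S>0$ and $S\omega$ is close enough to an integer vector, then there are $m_y\in K\Z$ and $d_\rho\in2\Z$ such that
$$|m_yT_y-S|<\delta,\qquad|\rho(y)S-d_{\rho(y)}|<\delta,\qquad\iota(y^{m_y+m})=d_{\rho(y)}+\iota(y^m)$$
for all $y$ and all admissible $m\le t/T_y$. Such times $S$ form a set with bounded gaps.}

\hd{Proof.} We use Long's iteration formula and the Bott formula (Theorems 8.3.1 and 9.2.1 of \cite{Lon}). They express $\iota(y^m)-m\hat\iota(y)$ as a function of $m$ mod $K$ plus integer multiples of $\{m\vartheta\}$, for finitely many irrational $\vartheta$ depending on $y$. Let $\omega$ have the entries $1/(KT_y)$, $\vartheta/T_y$ and $\rho(y)/2$. Then the integer $\iota(y^{m_y+m})-\iota(y^m)$ is close to $m_y\hat\iota(y)$, hence to $d_{\rho(y)}$, and so equals it. A linear flow on a torus returns to any neighborhood of $0$ with bounded gaps.\hb

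\section{Proof of Theorems 1.1 and 1.2}

Let $p>p_0$. For large regular $t$, choose a regular $t'\in(t-C-1,t-C)$. By Lemma 2.1,
\begin{equation}\label{quot}
h(a_t)\ \text{ is a quotient of }\ H^{*-1}(U_t,U_{t'}).
\end{equation}
So Proposition 3.2 (ii) shows that $M_p=\max f$ is finite, and also that $\Pi_t(-1)=1$ for all regular $t>0$. By Lemma 2.2, if $f=M_p$ on an interval $I$ of positive regular times, then $f=M_p$ at all regular points of $p^jI$, for every $j\in\N$.

\hd{Claim 1.} {\it If $c>0$ is critical, $c/p$ is regular and $f(c/p)=M_p$, then}
\begin{equation}\label{jump}
\Pi_{c+}=\Pi_{c-}-(1-z^2)L_c .
\end{equation}

Here $c\pm$ are times just above and below $c$. Indeed, $f(c\pm)=M_p$, so both modules $h_{S^1}(a_{c\pm})$ are free by Lemma 2.2. No iterate at level $c$ has multiplicity divisible by $p$, so $H^*_{S^1}(U_{c+},U_{c-})$ is killed by $u$. Its connecting map to the free module $h_{S^1}(a_{c+})$ therefore vanishes, and
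$$0\to h_{S^1}(a_{c+})\to h_{S^1}(a_{c-})\to H^*_{S^1}(U_{c+},U_{c-})\to0$$
is exact. Taking Poincar\'e series gives (\ref{jump}).

\medskip
Fix $T_*>0$ smaller than every positive critical time, for both signs $\ep$ if $\Sg$ is symmetric. An interval of length $T_*$ contains at most $r$ critical times. So for large $j$, the interval $p^jI$ contains an open interval $I'\subset(1,\infty)$ of regular times with length $T_*/(r+1)$. Claim 1 applies at every critical time in $pI'$. The length of $pI'$ tends to infinity with $p$.

If $t$ is regular and $[t-C-1,t]\subset pI'$, then (\ref{quot}) and Proposition 3.2 (iii) give
\begin{equation}\label{dom}
\Pi_t\le z(1+z)\sum_{t-C-1<c<t}L_c .
\end{equation}
Let $\rho$ run over the ratios of the visible orbits. By (\ref{est}) and (\ref{dom}), there is $B$ independent of $p$ and $t$ such that $\Pi_t(1)\le B$ and every exponent in $\Pi_t$ is within $B$ of some $\rho t$. For large $p$ these ranges are far apart, because $t\ge p$. So $\Pi_t=\sum_\rho\Pi_t^\rho$, and (\ref{jump}) and (\ref{dom}) hold for each $\rho$ separately.

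Now fix a regular $t>T_*$ and a small $\delta$. For every large $p$, Lemma 3.3 gives $S$ with $[S-C-1,S+t]\subset pI'$. Put
$$G=z^{-d_\rho}\Pi^\rho_{S+T_*},\qquad G_t=z^{-d_\rho}\Pi^\rho_{S+t},\qquad\Lambda_t=\sum_{\rho(y)=\rho,\ mT_y<t}L(y^m).$$
The iterates with level between $S+T_*$ and $S+t$ are the $y^{m_y+m}$ with $0<mT_y<t$. By Proposition 3.2 (i) and Lemma 3.3, $L(y^{m_y+m})=z^{d_{\rho(y)}}L(y^m)$. Summing (\ref{jump}), we obtain
\begin{equation}\label{tele}
G_t=G-(1-z^2)\Lambda_t .
\end{equation}
Both $G$ and $G_t$ have nonnegative coefficients, and $G_t(1)=G(1)\le B$. After enlarging $B$, independently of $t$ and $p$, their exponents lie in $[-B,B]$ and $[\rho t-B,\rho t+B]$ respectively.

Differentiating (\ref{tele}) at $z=1$ gives
$$2\Lambda_t(1)\le G(1)(\rho t+2B).$$
If $\rho\le0$, then $\Lambda_t(1)\le B^2$ for all $t$. But $\Lambda_t(1)\to\infty$ by Proposition 3.2 (i), since some orbit with ratio $\rho$ is visible. This proves (i).

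Let $\rho>0$ and $P_\rho=(1-z^2)\sum_{\rho(y)=\rho}\M_y$. By (\ref{tele}) and (\ref{est}), the series $P_\rho$ agrees with $G$ in all degrees below $\rho t-O(1)$. Since $t$ is arbitrary, $P_\rho$ is a Laurent polynomial with nonnegative coefficients, and $G=P_\rho$ once $t$ is large. Hence $\Pi_{S+T_*}=\sum z^{d_\rho}P_\rho$. As the $d_\rho$ are even, we get $\sum P_\rho(-1)=1$, which proves (ii). We also get
\begin{equation}\label{Mp}
M_p=\sum_\rho P_\rho(1)\qquad\text{for all large }p .
\end{equation}

For (iii), add up the coefficients of $P_\rho/(1-z^2)$ in even, respectively odd, degrees up to $D$. The result is $\frac D4(P_\rho(1)\pm P_\rho(-1))+O(1)$. On the other hand, by (\ref{est}), the orbit $y$ contributes $Db^\pm(y)/\hat\iota(y)+O(1)$ if $\ep=1$, and half of this if $\ep=-1$. Let $D\to\infty$.

Finally let $\ep=1$, and let $z^q$ occur in $P_\rho$. By (\ref{dom}) at the time $S+T_*$, some iterate with ratio $\rho$, level at most $S+\delta$ and $k_l(y^m)\neq0$ satisfies $i(y^m)+l+2\ge d_\rho+q$. Hence
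\begin{equation}\label{top}
i(y^m)+l\ge m\hat i(y)-2+q-(1+\rho)\delta .
\end{equation}
Here $\delta$ is arbitrarily small, so (\ref{est}) gives $q\le0$.\hb

\section{Broken trajectories and their product}

We use Chaperon's discrete action \cite{Cha}. Write $x=(\xi,\eta)\in\R^n\times\R^n$. For small $|t|$, the map $\varphi^t$ has a generating function $g_t$, homogeneous of degree two:
$$\varphi^t(\xi,\eta)=(\xi',\eta')\iff\eta'-\eta=\partial_\xi g_t(\xi,\eta'),\quad\xi-\xi'=\partial_\eta g_t(\xi,\eta').$$
Off the origin, $g_t$ is $C^3$ and $\partial_tg_t>0$. As $t\to0$, the function $g_t/t$ tends to $H$ in $C^1$ on the unit sphere, and the Lipschitz constants of $\nabla g_t/t$ stay bounded.

A {\it word} $\sigma$ of length $\ell$ is a sequence of letters $(t_k,\ep_k)$, $1\le k\le\ell$, with $|t_k|$ small and $\ep_k=\pm1$. Negative signs are allowed only for symmetric $\Sg$. The word has {\it time} $\sum t_k$ and {\it sign} $\prod\ep_k$. For $\zeta=(\xi_k,\eta_k)_k\in(\R^{2n})^\ell$ and $\eta_0=\eta_\ell$, put
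$$A_\sigma(\zeta)=\sum_{k=1}^\ell\big(\xi_k\cdot(\eta_k-\ep_k\eta_{k-1})-g_{t_k}(\xi_k,\eta_k)\big),\qquad\beta(\zeta)=(\ep_1\xi_1,\eta_\ell).$$
If $\sigma$ has time $t$ and sign $\ep$, then $\beta$ identifies the critical points of $A_\sigma$ with the solutions of $\varphi^t(x)=\ep x$. Write $h(\sigma)=h(A_\sigma)$. With $q(\xi,\eta)=\xi\cdot\eta$, direct computation gives, for the concatenation of two words,
\begin{equation}\label{conc}
A_{\sigma\sigma'}(\zeta,\zeta')=A_\sigma(\zeta)+A_{\sigma'}(\zeta')+q(\beta(\zeta)-\beta(\zeta')).
\end{equation}

\hd{Lemma 5.1.} {\it If $\sigma$ has sign $\ep$ and regular time $t$, then $\dim h(\sigma)=f^\ep(t)$.}

\hd{Proof.} Changing signs of variables, we may assume $\ep_k=1$ for $k>1$. Appending the letter $(0,1)$ only shifts degrees, by (\ref{conc}) and (H2). Redistributing the time changes nothing, by (H1). So we may take $t_k=t/\ell$ with $\ell$ large.

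Regard $\zeta$ as a step function on $[0,1]$. The quadratic part of $A_\sigma$ is given in $L^2$ by an operator with eigenvalues $2\ell\sin(\pi k/2\ell)$, where $(-1)^k=\ep$ and $|k|\le\ell$. These have modulus at least $2|k|$. For fixed $k$ they tend to $\pi k$, and the eigenspaces tend to $e^{\pi ksJ}\R^{2n}$. So for one fixed large $N$, we can eliminate the modes $|k|>N$ by (H2), uniformly in $\ell$.

The inverse operators on these modes converge in norm, and the gradients of $\int\ell g_{t/\ell}(\zeta)$ converge to that of $t\int H(\zeta)$ uniformly on bounded sets of $L^2$. The saddle points are fixed points of uniform contractions, so they converge too. Hence the reduced functions tend to $a_t$ in $C^1$ on the unit sphere, and (H1) applies.\hb

\medskip
Since $\{f+g<0\}\subset\{f<0\}\cup\{g<0\}$, the cup product gives a map $h(f)\otimes h(g)\to h(f+g)$, and likewise equivariantly. Suppose that a critical point of $f$ lies on a non-degenerate critical manifold of index $\mu$. The germ of $H^*(V,\{f<0\})$ at this point is then $\F_p$, in degree $\mu$.

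\hd{Lemma 5.2.} {\it Let $f_1,\dots,f_m$ be $C^3$ near a common zero, which lies on a non-degenerate critical manifold of index $\mu_k$ for each $f_k$. Suppose that the Hessian of $f=\sum f_k$ there has index $\sum\mu_k$. Then the cup product of classes in $h(f_k)$ of degree $\mu_k$ with nonzero germs has nonzero germ in $h(f)$.}

\hd{Proof.} Write $f_k=|\gamma_k|^2-|\alpha_k|^2$ in Morse--Bott coordinates. The germ of the $k$-th class is the pull-back by $\alpha_k$ of a generator of $H^{\mu_k}(\R^{\mu_k},\R^{\mu_k}\setminus0)$. Let $W$ be a maximal negative subspace for the Hessian of $f$. The differential of $(\alpha_1,\dots,\alpha_m)$ is injective on $W$, hence bijective. So the product restricts to a generator of $H^*(W,W\setminus0)$ near the point.\hb

\medskip
Let $\Theta$ generate $h(q)$, which lies in degree $n$. Using (\ref{conc}), define
$$h(\sigma)\otimes h(\sigma')\to h(\sigma\sigma'),\qquad b\cdot b'=b\cup b'\cup\Theta .$$
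This product is associative up to a nonzero scalar. Indeed, in either order the two forms $q$ add up to the same form of index $2n$, and Lemma 5.2 applies to the two classes $\Theta$.

\hd{Lemma 5.3.} {\it Let $\upsilon$ have sign $1$ and time $-t_0$, where $0<t_0<T_*$, so that $h(\upsilon)\cong\F_p$. Let $\omega$ have time $t$, and suppose that $[t-t_0,t]$ is regular for the sign of $\omega$. Then multiplication by a generator of $h(\upsilon)$ is an isomorphism $h(\omega)\to h(\omega\upsilon)$.}

\hd{Proof.} The product commutes with the isomorphisms (H1), since it can be formed over the parameter interval. After changing signs of variables and redistributing time, we may thus assume that $\upsilon$ has $\ell$ letters $(-t_0/\ell,1)$. Let $\upsilon_0$ have $\ell$ letters $(0,1)$. Then $A_{\upsilon_0}\le A_\upsilon$, and $A_{\upsilon_0}$ is a quadratic form of index $n(\ell-1)$.

The restriction $h(\upsilon_0)\to h(\upsilon)$ is nonzero. For very small $t_0$ this holds because $A_\upsilon$ is negative on the negative space of $A_{\upsilon_0}$, and in general it follows by (H1).

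Translate each vertex of $\zeta'$ by $\beta(\zeta)$. Then $A_{\omega\upsilon_0}$ becomes the sum of $A_\omega$ and a non-degenerate form of index $n\ell$ in the new variables. By Lemma 5.2, multiplication by a generator of $h(\upsilon_0)$ is the Thom isomorphism $h(\omega)\to h(\omega\upsilon_0)$. Finally, $h(\omega\upsilon_0)\to h(\omega\upsilon)$ is an isomorphism by (H1).\hb

\medskip
Now let $y_0\in\T^\ep$ and $T=T_{y_0}$. Assume that
\begin{equation}\label{ell}
\ep\,d\varphi^T(y_0(0))\ \text{ is symplectically conjugate to }\ I_2\diamond R(2\pi\theta_1)\diamond\cdots\diamond R(2\pi\theta_{n-1}),
\end{equation}
with all $\theta_s$ irrational. The block $I_2$ is spanned by $y_0(0)$ and $\dot y_0(0)$. For $l\in\Z\setminus\{0\}$, consider a word $\sigma$ of length $\ell$, time $lT$ and sign $\ep^l$. The multiples of the orbit $y_0$ form a non-degenerate critical manifold of $A_\sigma$, a cone over a circle, which we denote by $y_0^l$.

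\hd{Lemma 5.4.} {\it If the letters are short enough, the negative bundle of $y_0^l$ is orientable. Its rank is $n(\ell-1)+\mu(l)$, where, for a fixed constant $c_1$,}
$$\mu(l)=c_1l+2\sum_{s=1}^{n-1}\lceil l\theta_s\rceil .$$

\hd{Proof.} The Hessian of $A_\sigma$ is the discrete action of the linearized system, started at the corresponding point of $y_0$. This system is $T$-periodic. By Floquet's theorem we can deform it to a constant diagonal system, through $T$-periodic systems with conjugate monodromy. (Multiples of $2\pi/T$ in the first block take care of the homotopy class.) The nullity stays equal to $2$ during the deformation. At the end the Hessian does not depend on the starting point, so the bundle is trivial.

It remains to count the index in one degree of freedom, for a rotation by the total angle $2\pi\alpha$. The action decreases with $\alpha$, and has nullity $2$ exactly when $e^{2\pi i\alpha}$ equals the sign of the word. Starting from $\alpha=0$, we find the index $\ell-1+2\lceil\alpha\rceil$ for sign $1$, and $\ell+2\lceil\alpha-\frac12\rceil$ for sign $-1$. Put $\alpha=l(\theta_s-\frac{1-\ep}4)$ with suitable lifts $\theta_s$, including $\theta_0\in\Z$ for the first block. In all cases the index is $\ell-1+2\lceil l\theta_s\rceil-\frac{1-\ep}2l$. Sum over $s$.\hb

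\section{Proof of Theorems 1.4--1.6}

\hd{Proposition 6.1.} {\it Let $r={}^\#\T^\ep<\infty$, and let $y_0\in\T^\ep$ be positively non-resonant if $\ep=1$ and non-resonant if $\ep=-1$. Put $T=T_{y_0}$. Then $M_p=1$ for all large $p$. Moreover, $f^{1}(t)\le1$ whenever $[t-2T/p,t]$ is regular for the sign $1$.}

\hd{Proof.} Condition (\ref{ell}) holds. If $\ep=-1$, this is because the return map has distinct eigenvalues and is the square of the half-period map; the numbers $1,\theta_s$ in (\ref{ell}) are again rationally independent.

Let $\Gamma$ be the closure of $\Z\theta$ in $\R^{n-1}/\Z^{n-1}$, with identity component $\Gamma_0$ and $\nu_0$ components. The tangent space of $\Gamma_0$ is the annihilator of the integer relations among the $\theta_s$ mod $\Z$. By Gordan's theorem of the alternative, it contains a vector with all coordinates negative.

Take $p>\max\{p_0,\nu_0\}$ so large that $2T/p<T_*/(r+1)$ and that $p$ divides no numerator of a rational number among the $T/T_y$. Then $lT/p$ is regular whenever $p\nmid l$.

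Choose $\delta>0$ with $p\delta<{\rm dist}(2\theta_s,\Z)$ for all $s$. Let $k$ run over the progression $\nu_0+p\nu_0\N$ if $\ep=1$, and over $1+2p\N$ if $\ep=-1$. Then $k\theta$ is dense in $\Gamma_0$. So those $k$ for which
\begin{equation}\label{cone}
k\theta_s\in(-\delta,0)+\Z\qquad\text{for all }s
\end{equation}
have bounded gaps. With $I$ as in Section 4 and $j$ large, we can choose such a $k$ with $[(k-1)T,(k+1)T]\subset p^jI$. Put $G=\Z_p$. It acts on the variables of a $p$-fold word $\omega^p$ by permuting the blocks cyclically, and $A_{\omega^p}$ restricts to $pA_\omega$ on the fixed subspace.

\hd{Claim 2.} {\it Let $l\in\{k,\ pk-2,\ -pk-2\}$, and let $\omega$ have sign $\ep$ and time $lT/p$. Then the restriction of $h_G(\omega^p)$ to the fixed subspace is injective. Moreover, $h_G(\omega^p)$ contains a class with nonzero germ at every point of $y_0^l$.}

\medskip
Indeed, $lT/p$ is regular and $f(lT/p)=M_p$ by the choice of $k$. Let $\omega_\pm$ be obtained by slightly increasing or decreasing the times of $\omega$. Let $U_-\subset U\subset U_+$ be the negative sets of $A_{\omega_-^p}$, $A_{\omega^p}$ and $A_{\omega_+^p}$, in the space $V$. By Lemmas 2.2 and 5.1,
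$$\dim h(\omega_\pm^p)=\dim h(\omega_\pm)=M_p .$$
So the Smith--Borel theorem gives the injectivity for $U_\pm$. It also holds for $U$, since $U_-\subset U$ is a $G$-homotopy equivalence by the deformation lemma.

Since $lT/p$ is regular, $H^*_G(U_+^G,U^G)=0$. By the injectivity for $U_+$, the connecting map $H^*_G(U_+,U)\to H^{*+1}_G(V,U_+)$ vanishes. So $h_G(\omega^p)\to H_G^*(U_+,U)$ is onto. The target is the direct sum of the contributions of the critical circles at this level. By Lemma 5.4, and since $p$ is odd, the negative bundle of $y_0^l$ has a $G$-equivariant Thom class. Any preimage of this class is as required. This proves Claim 2.

\medskip
Let $\sigma$ have sign $\ep$ and time $-(k+2/p)T$. Let $\kappa$ be a $p$-fold word of sign $\ep$ and time $kT$. Claim 2 gives $b\in h_G(\sigma^p)$ with nonzero germs along $y_0^{-pk-2}$. After forgetting the action, it also gives $e\in h(\kappa)$ with nonzero germs along $y_0^k$.

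\hd{Claim 3.} {\it There are $b_0\in h(\sigma)$ and $e_0\in h(\kappa)$ with $b_0\cdot e_0\neq0$.}

\medskip
Put $F(x,\zeta')=A_\kappa(\zeta')+q(x-\beta(\zeta'))$. By the Thom isomorphism, $h(F)=h(\kappa)\cup\Theta$. Let $\omega$ be any word, with variables $\zeta^1,\dots,\zeta^p$ for $\omega^p$, and let $\beta_a=(\ep_1\xi_1^{a+1},\eta_\ell^a)$ be its $p$ junction points. As in (\ref{conc}),
$$A_{(\omega\kappa)^p}=A_{\omega^p}+\sum_{a\in\Z_p}F(\beta_a,\zeta'^{\,a}).$$
Steenrod's external power (Chapter VII of \cite{StE}) of $e\cup\Theta$ is a $G$-equivariant class on the $p$-th power of the pair defining $h(F)$. It lifts the $p$-fold cross product. Cup product with its pull-back defines a map
$$\Phi:h_G(\omega^p)\to h_G((\omega\kappa)^p).$$

Consider $\Phi\Phi b\in h_G((\sigma\kappa\kappa)^p)$. Non-equivariantly, this is the cup product of $b$, of $2p$ copies of $e$, and of $2p$ copies of $\Theta$. Take a point of $y_0^{-pk-2}$ and attach two copies of $y_0^k$ at each junction. This gives a point of $y_0^{pk-2}$ at which all the summands of the action are critical. By (\ref{cone}) and the choice of $\delta$,
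$$\lceil(\pm pk-2)\theta_s\rceil=\pm p\lceil k\theta_s\rceil+\lceil-2\theta_s\rceil,\qquad\text{so}\qquad\mu(pk-2)=\mu(-pk-2)+2p\,\mu(k).$$
Each form $q$ has index $n$. So by Lemma 5.4 the indices of the summands add up to the index of their sum. Lemma 5.2 now gives $\Phi\Phi b\neq0$.

By Claim 2 with $l=pk-2$, the restriction of $\Phi\Phi b$ to the fixed subspace is nonzero. Cup products commute with restriction, so the restriction of $\Phi b$ is nonzero as well. The latter is the product of a class in $h(\sigma)\otimes H^*(BG)$ and a class in $(h(\kappa)\cup\Theta)\otimes H^*(BG)$. Expanding both factors proves Claim 3.

\medskip
The word $\sigma\kappa$ has sign $1$ and time $-2T/p$, so $b_0\cdot e_0$ generates $h(\sigma\kappa)$. Let $\omega$ have time $t$, with $[t-2T/p,t]$ regular for its sign. By associativity and Lemma 5.3, the map $c\mapsto(c\cdot b_0)\cdot e_0$ is injective on $h(\omega)$. Hence
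\begin{equation}\label{inj}
\dim h(\omega)\le\dim h(\omega\sigma).
\end{equation}

First let $\omega$ have sign $\ep$. The interval $(kT,kT+T_*)$ contains a regular interval $[t-2T/p,t]$, and $f^\ep(t)=M_p$. The word $\omega\sigma$ has sign $1$ and time in $(0,T_*)$. So (\ref{inj}) and Lemma 5.1 give $M_p=1$.

Next let $\omega$ have sign $1$. Then $\omega\sigma$ has sign $\ep$, and its time is regular after a small change of $t$. So (\ref{inj}) gives $f^1(t)\le M_p=1$.\hb

\medskip
From now on indices and critical modules refer to $\ep=1$, except in the last proof. If all iterates of $y$ are non-degenerate, Long's formula (Theorem 8.3.1 of \cite{Lon}) reads
\begin{equation}\label{long}
i(y^m)-m\hat i(y)=-n-1+\sum_{s=1}^{n_y}(1-2\{m\theta_s\}).
\end{equation}
Here $2n_y\le2n-2$ is the number of unit eigenvalues of the return map, and the $e^{2\pi i\theta_s}$ are the Krein-positive ones. The convention is that $R(2\pi\theta)$ contributes $\theta$.

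\hd{Lemma 6.2.} {\it If the supremum of (\ref{long}) over $m$ is at least $-2$, then $y$ is positively non-resonant.}

\hd{Proof.} We must have $n_y=n-1$, and the positive numbers $\{m\theta_s\}$ can be made simultaneously as small as we like. A relation $\sum n_s\theta_s\in\Z$ with $n_s\in\N_0$ not all zero would force $\sum n_s\{m\theta_s\}\ge1$, so there is none. In particular all eigenvalues are Krein-definite, and the return map is conjugate to a product of rotations.\hb

\hd{Proof of Theorem 1.4.} By Proposition 6.1, $f\equiv1$ for large $p$. By (\ref{Mp}), only one ratio $\rho$ occurs among the visible orbits. Given a critical time $c>0$, take $p$ so large that $c/p<T_*$. Then (\ref{jump}) holds, and
$$2L_c(1)=\dim H^*(U_{c+},U_{c-})\le f(c+)+f(c-)=2 .$$
So either $L_c=0$ and $\Pi_{c+}=\Pi_{c-}$, or $L_c=\Pi_{c-}$ is a monomial and $\Pi_{c+}=z^2\Pi_{c-}$. Starting from $\Pi_{0+}=1$, we obtain the statement on periods and degrees. If $\Sg$ is symmetric, $y$ and $-y$ have the same period and the same critical modules. So a visible $y$ is symmetric.

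Let $y_0$ be the positively non-resonant orbit. Apply Lemma 3.3 with a large $t$ and with $S=m_{y_0}\tau_{y_0}$, chosen so that all $m_{y_0}\theta_s$ are slightly below integers. This is possible because the identity component of the closure of $\Z\tau_{y_0}\omega$ projects onto $\Gamma_0$. By (\ref{long}), the iterate $y_0^{m_{y_0}}$ has degree $d_\rho-2n$.

By Lemma 3.3, the first iterate with nonzero critical module and period above $S+\delta$ has degree $d_\rho$. So the degrees $d_\rho-2n,d_\rho-2n+2,\dots,d_\rho-2$ are attained at periods within $\delta$ of $S$, that is, by iterates $y^{m_y}$ of $n$ distinct prime orbits. Hence $^\#\T(\Sg)\ge n$. By (\ref{est}), no other degree is possible for an iterate $y^{m_y}$. Thus in fact
\begin{equation}\label{exn}
\text{exactly $n$ prime orbits $y$ satisfy }L(y^K)\neq0 .
\end{equation}
This completes the proof.\hb

\hd{Proof of Theorem 1.5.} All mean indices are positive by Theorem 1.2. Put $P=\sum P_\rho$ and $P/(1-z^2)=\sum m_qz^q$. The Morse inequality (\cite{Vit}; (6.18) of \cite{LLW}) states that
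$$\frac{P(z)-1}{1-z^2}=(1+z)\sum_qu_qz^q,\qquad u_q\ge0 .$$
Recall that $\deg P\le0$ and $P(-1)=1$. Suppose that $P$ has no constant term. Then the Laurent polynomial $(P-1)/(1+z)$ has leading term $-z^{-1}$. So $u_{-1}-u_{-3}=-1$, and $u_{-3}\ge1$. This gives $m_{-3}\ge1$ and $m_{-2}\ge1$. Since $P\ge0$, we also get $m_{-1}\ge m_{-3}\ge1$. This contradicts the hypothesis.

Hence (\ref{top}) holds with $q=l=0$ for arbitrarily small $\delta$. As there are finitely many prime orbits, Lemma 6.2 provides a positively non-resonant one, and Theorem 1.4 applies.

Every prime orbit has $k_0(y)=1$, so $i(y)\ge0$. Then $i(y^m)\ge i(y)$ by Theorem 10.2.4 of \cite{Lon}, and $\Sg$ is dynamically convex.

If $\Sg$ is symmetric, Theorem 1.4 gives $\T(\Sg)=\T_s(\Sg)$. The return map of a symmetric orbit is a square, so it has an even number of eigenvalues in $(-1,0)$. Thus $i(y^m)-i(y)$ is always even, and every iterate has a nonzero critical module. Now (\ref{exn}) gives $^\#\T(\Sg)=n$.\hb

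\hd{Proof of Theorem 1.6.} Let $y_0$ be the non-resonant symmetric orbit, and apply Proposition 6.1 with $\ep=-1$. Suppose that a prime orbit $y$ of period $c$ is not symmetric. Since $\Sg$ is non-degenerate, the set of periods is discrete. So for large $p$ we have $f^1(c\pm)\le1$, and $\dim H^*(U_{c+},U_{c-})\le2$. But $y$ and $-y$ contribute $2$ each to this dimension. Hence $\T(\Sg)=\T_s(\Sg)$ is finite, and Theorem 1.4 applies. As in the previous proof, there are exactly $n$ prime orbits $y_0,\dots,y_{n-1}$, and all their iterates have nonzero critical modules.

Let $\tau_a$ be the period of $y_a$. By Theorem 1.4, the ratios $\tau_a/\tau_b$ with $a\ne b$ are irrational, and $i(y_a^m)$ is twice the number of iterates of smaller period. This gives
\begin{equation}\label{last}
i(y_a^m)-m\hat i(y_a)=-2-2\sum_{b\neq a}\{m\tau_a/\tau_b\}.
\end{equation}
Put $\alpha_b=\tau_0/\tau_b$ for $b\ge1$. Comparing (\ref{last}) with (\ref{long}) for $y_0$, we get $\sum_s\{m\theta_s\}=\sum_b\{m\alpha_b\}$ for all $m$.

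Consider both sides as functions on the closure of $\Z(\theta,\alpha)$, near $0$. The left side jumps across $n-1$ independent hyperplanes. The right side can jump only where one of the $n-1$ coordinates $\alpha_b$ vanishes. So these coordinates are independent, which means that $1/\tau_0,\dots,1/\tau_{n-1}$ are rationally independent. Then (\ref{last}) has supremum $-2$ for each $a$, and Lemma 6.2 shows that $y_a$ is irrationally elliptic.\hb

\hd{Proof of Corollary 1.7.} If some symmetric orbit is elliptic, it is non-resonant, and Theorem 1.6 applies. Otherwise every $y\in\T_s(\Sg)$ is hyperbolic. Then $\bar i(y^m)=mh_y-1$ for odd $m$, where the integer $h_y=\hat{\bar i}(y)$ is positive by Theorem 1.1 (i). So
$$\bar\M_y=\frac{z^{h_y-1}}{1-z^{2h_y}} .$$
If $h$ is the largest $h_y$, the sum of these series has a pole at $e^{\pi i/h}$. By (\ref{main}), $h=1$. Hence $^\#\T_s(\Sg)=\sum P_\rho(-1)=1$, and the orbit has mean index $2h=2$.\hb

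\end{document}
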